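\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cllry}[thrm]{Corollary}
\newtheorem{lmma}[thrm]{Lemma}
\newtheorem{remk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bpf}[1]{\medskip\noindent\textbf{#1:}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{An exact oracle inequality for the nonparametric\\
estimation of L\'evy densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

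\begin{abstract}
The L\'evy density $s$ of a L\'evy process is estimated, under the $L^2$
loss, from the jumps occurring on $[0,T]$. For any countable collection of
finite-dimensional linear models, and any weights with
$\sum_m e^{-x_m}\le1$, an estimator is built whose risk exceeds that of the
$m$-th projection estimator by at most $C_0\|s\|_\infty(1+x_m)/T$, for all
$m$ at once. Here $C_0$ is a numerical constant. The leading constant is thus
equal to one, nothing is assumed about the models, and $\|s\|_\infty$ need not
be known. A version of the bound holds for every square integrable $s$.
Lower bounds show that the remainder is optimal up to the value of $C_0$. In
particular, for polynomial collections, a leading constant equal to one is
incompatible with a remainder of order $1/T$. A counterpart for discrete
observations is also given.
\end{abstract}

\section{Introduction}

L\'evy processes are the simplest models for asset prices that move by jumps
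(see \cite{Sato} for the general theory). The frequency of the jumps of each
size is described by the L\'evy density, and it is desirable to estimate this
function without committing to a parametric family. Figueroa-L\'opez and
Houdr\'e \cite{FH04,FH06} proposed to do so by projection. Given linear models
$\cS_m$, $m\in\cM$, one forms a projection estimator $\hat s_m$ of the density
$s$ on each of them, and then selects an index $\hat m$ by penalization, as
Reynaud-Bouret \cite{RB} had done for Poisson intensities.

The main result of \cite{FH04}, its Theorem 3.3, is the bound
\begin{equation}\label{FH}
 \E\|s-\hat s_{\hat m}\|^2\le C\inf_{m:\,D_m\le T}
 \bigl\{\|s-P_ms\|^2+\E[\pen(m)]\bigr\}+\frac{C'}{T},
\end{equation}
valid for three types of penalties. Here $P_m$ is the orthogonal projection
onto $\cS_m$, and $D_m$ is the largest value of $\|f\|_\infty^2/\|f\|^2$ on
$\cS_m$. The density has to be bounded, and the collection has to be
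\emph{polynomial}: at most $\Gamma n^R$ models have dimension $n$. Under two
further conditions, (\ref{FH}) yields the \emph{oracle inequality}
\begin{equation}\label{FHoracle}
 \E\|s-\hat s_{\hat m}\|^2\le \tilde C\inf_{m:\,D_m\le T}
 \E\|s-\hat s_m\|^2+\frac{\tilde C'}{T},
\end{equation}
where $\tilde C$ can be brought close to $2$ at the expense of $\tilde C'$.
It is natural to ask whether the leading constant can be one, whether the
restrictions are needed, and what the true price of not knowing the best model
is.

Later work on L\'evy densities has mostly addressed discrete sampling; see for
instance \cite{FL09,UK,CGC,DM}. The results closest to our questions concern
related models. For Poisson processes, Birg\'e \cite{B07} handles arbitrary
collections under a Hellinger loss. His $L^2$ bound, obtained by thinning,
doubles the variance term and has a remainder proportional to the number of
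models. For a probability density and $n$ i.i.d.\ observations, Birg\'e
\cite{B14} handles arbitrary weighted collections under the $L^2$ loss, with
$\|s\|_\infty$ unknown or infinite. His bound is a constant multiple of
\[
 \|s-P_ms\|^2+\frac{M(\dim\cS_m\vee x_m\vee\log M)}{n}+\|(s-M)_+\|^2,
\]
optimized over the model $m$, whose weight is $x_m$, and over a level $M$. In
the same setting, Lerasle \cite{Ler} obtains a leading constant that tends to
one, under assumptions on the collection, and Bellec \cite{Be17} obtains the
constant one for bounded candidates that do not depend on the sample. For
estimators computed from the very sample used to combine them, inequalities
with constant one and optimal remainder are available in Gaussian or
sub-Gaussian regression \cite{LB,DS,DRXZ,Be18,BY,Peng}. Those proofs rely on a
noise with light tails. The noise of a Poisson process has heavier tails, and
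its variance is the unknown function itself.

In the present paper we construct an estimator $\tilde s$ such that
\begin{equation}\label{intro}
 \E\|s-\tilde s\|^2\le\inf_{m\in\cM}\Bigl\{\E\|s-\hat s_m\|^2
 +C_0\frac{\|s\|_\infty(1+x_m)}{T}\Bigr\}
\end{equation}
for every countable collection and all weights with $\sum_me^{-x_m}\le1$. We
also show that the remainder cannot be improved, apart from the numerical
constant $C_0$. To our knowledge, no inequality of this form was known for
L\'evy densities or for Poisson intensities. Compared with the bound of
\cite{B14}, it has leading constant one, the exact variance of $\hat s_m$ in
place of $M\dim\cS_m$, and no term $\log M$.

Several ingredients are borrowed. The quadratic correction in our aggregation
step is that of $Q$-aggregation \cite{Rig,DRZ,Be18}. Comparing candidates
through penalized pairwise tests follows the spirit of \cite{B07,BBS}, and
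truncation at an unknown level comes from \cite{B14}. Averaging over
subsamples is Breiman's bagging \cite{Br}, and the logarithmic bound in Lemma
\ref{Lower} is a device of Catoni \cite{Cat}. The main new points are the
following. A suitably truncated and bagged projection estimator is at least as
good as the original one (Lemma \ref{Risk}). Moreover, the error made in
comparing two such estimators on held-out jumps is controlled by their mutual
distance (Lemmas \ref{Tail} and \ref{Higher}). The data can therefore be split
without any loss in the variance term.

The paper is arranged as follows. Section \ref{SecMethod} describes the
estimator. Section \ref{SecRisk} states the risk bound and compares it with
(\ref{FH}) and (\ref{FHoracle}). Section \ref{SecLower} contains the lower
bounds, and Section \ref{SecDiscrete} deals with discrete data. After some
concluding remarks, all the proofs are given in Section \ref{SecProofs}.

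\section{A model-free aggregation method}\label{SecMethod}

Let $X$ be a real L\'evy process with L\'evy measure $\nu$. Let
$D\subset\R\setminus\{0\}$ be a Borel window of estimation, equipped with a
known $\sigma$-finite measure $\eta$. We write $\|\cdot\|$ and
$\ip{\cdot}{\cdot}$ for the norm and inner product of $L^2=L^2(D,\eta)$. Our
only assumption is that
\[
 \nu(dx)=s(x)\,\eta(dx)\ \text{ on } D,\qquad s\in L^2 .
\]
In the language of \cite{FH04}, $s$ is the regularized L\'evy density. The
sizes of the jumps of $X$ that occur on $[0,T]$ and fall in $D$ form a Poisson
process $N$, possibly infinite, with mean measure $Ts\,d\eta$.

Let $\{\cS_m\}_{m\in\cM}$ be a finite or countable collection of
finite-dimensional subspaces of $L^2$. For each $m$, fix an orthonormal basis
$\varphi_{1,m},\dots,\varphi_{d_m,m}$ of $\cS_m$ and put
$\ell_m=\sum_i\varphi_{i,m}^2$, so that $D_m=\|\ell_m\|_\infty$. The
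projection estimator is
\[
 \hat s_m=\frac1T\sum_{i=1}^{d_m}\Bigl(\int\varphi_{i,m}\,dN\Bigr)
 \varphi_{i,m},
\]
and its risk $\E\|s-\hat s_m\|^2$ equals
\begin{equation}\label{DefRisk}
 \cR_m(s)\equiv\|s-P_ms\|^2+\frac{V_m}{T},\qquad
 V_m\equiv\int\ell_m s\,d\eta\in[0,\infty].
\end{equation}
We also fix weights $x_m$, necessarily nonnegative, such that
\begin{equation}\label{Kraft}
 \sum_{m\in\cM}e^{-x_m}\le1 .
\end{equation}

Replacing $\eta$ by $T\eta$ leaves $s$ and $\hat s_m$ unchanged, multiplies all
squared norms by $T$, and turns the time horizon into $1$. We therefore
describe the procedure for $T=1$. It has three steps.

\medskip\noindent\textbf{The candidates.}
Call the numbers $2^j$, $j\in\mathbb Z$, \emph{levels}, and let $\cA$ be the
set of pairs $a=(m,r)$ made of a model and a level. For $x\in D$, put
\[
 k_a(x)=\one_{\{\ell_m(x)\le r\}}\sum_{i=1}^{d_m}
 \varphi_{i,m}(x)\,\varphi_{i,m}\ \in\ \cS_m .
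\]
Write $N=N'+N''$ by sending each point, independently, to $N'$ with
probability $2/3$ and to $N''$ otherwise. Let $\E^*$ denote the expectation
over this splitting, given $N$. With $\psi_r(u)=\max(-r,\min(u,r))$, define
\begin{equation}\label{Cand}
 U_a=\frac32\int k_a\,dN',\quad g_a=\psi_r(U_a),\quad f_a=\E^*g_a,\quad
 \cE_a=\E^*\|U_a-g_a\|^2 ,
\end{equation}
where $\psi_r$ is applied pointwise. The $f_a$ are our candidates.

\medskip\noindent\textbf{The comparisons.}
Set $\gamma=1/1260$ and, for $a=(m,r)$,
\[
 \omega_r(u)=\gamma\min\Bigl(\frac{u^2}{r},2|u|\Bigr),\quad
 \chi_r(u)=u-\omega_r(u),\quad
 \pen(a)=\frac{\cE_a}{12}+\frac{4r(x_m+3)}{\gamma}.
\]
Fix a total order $\prec$ on $\cA$ in which lower levels come first. For
$a=(m,r)\prec b$, let
\begin{equation}\label{Comp}
 I_{ab}=3\,\E^*\!\int\chi_r(g_a-g_b)\,dN'',\qquad
 L_{ab}=-L_{ba}=I_{ab}-\pen(a)+\pen(b),
\end{equation}
and let $L_{aa}=0$. The statistic $I_{ab}$ is a cautious estimate of
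$\ip{f_a-f_b}{s}$. Since $\sqrt{\ell_m}\,s$ is integrable, we have
$\int\sqrt{\ell_m}\,dN<\infty$ for all $m$ almost surely. On this event all
the integrals above converge absolutely, with bounds that do not depend on the
splitting.

\medskip\noindent\textbf{The aggregate.}
Let $\cF\subset\cA$ be finite. For a probability vector $\theta$ on $\cF$, put
$f_\theta=\sum_b\theta_bf_b$ and $v_\theta=\sum_b\theta_b\|f_b-f_\theta\|^2$.
Lemma \ref{Game} shows that the vectors $\theta$ such that, for all $a\in\cF$,
\begin{equation}\label{Equil}
 \sum_{b\in\cF}\theta_b\bigl(\|f_b\|^2-\|f_a\|^2-2L_{ba}\bigr)
 +\frac12\bigl(\|f_\theta-f_a\|^2-v_\theta\bigr)\le0
\end{equation}
form a nonempty compact convex set. Take its element of smallest Euclidean
norm, which is a measurable function of $N$, and write $\tilde s_\cF=f_\theta$.
Finally, fix finite sets $\cF_j\uparrow\cA$, and let $u_j$ be the point of
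smallest norm in the closed convex hull of $\{\tilde s_{\cF_i}:i\ge j\}$. We
shall see that $u_j$ converges almost surely. Our estimator is
\[
 \tilde s=\lim_{j\to\infty}u_j ,
\]
with $\tilde s=0$ if the limit does not exist. It depends only on $N$, $T$,
$\eta$, the models and the weights.

\section{Risk bounds and oracle inequalities}\label{SecRisk}

Here is the main result of the paper (see Section \ref{SecProofRisk} for the
proof).

\begin{thrm}\label{Main}
Let $\{\cS_m\}_{m\in\cM}$ be any countable collection of finite-dimensional
subspaces of $L^2$, with weights satisfying (\ref{Kraft}). For every $T>0$ and
every L\'evy density $s\in L^2$,
\begin{equation}\label{MainIneq}
 \E\|s-\tilde s\|^2\le\inf_{m\in\cM,\ M>0}\Bigl\{\E\|s-\hat s_m\|^2
 +C_0\Bigl(\frac{M(1+x_m)}{T}+\|(s-M)_+\|^2\Bigr)\Bigr\},
\end{equation}
where $C_0=6\cdot10^5$. In particular, (\ref{intro}) holds when $s$ is bounded.
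\end{thrm}

For polynomial collections, the theorem improves on (\ref{FH}) and
(\ref{FHoracle}) as follows (see Section \ref{SecProofAdd}).

\begin{cllry}\label{Poly}
Let $s$ be bounded. Assume that $d_m\ge1$ and that
$\#\{m:d_m=n\}\le\Gamma n^R$ for all $n$, where $\Gamma\ge1$ and $R\ge0$. Take
$x_m=\log(2\Gamma)+(R+2)\log d_m$. Then the following hold.
\begin{itemize}
\item[(a)] For a constant $C'$ depending only on $\Gamma$ and $R$,
\[
 \E\|s-\tilde s\|^2\le\inf_{m\in\cM}\Bigl\{\E\|s-\hat s_m\|^2
 +C'\frac{\|s\|_\infty(1+\log d_m)}{T}\Bigr\}.
\]
\item[(b)] For each of the three types of penalties in
\cite[Theorem 3.3]{FH04}, under the corresponding hypotheses, $\tilde s$
satisfies (\ref{FH}) with $C=1$ and with the infimum taken over all of $\cM$.
\item[(c)] If $V_m\ge vd_m$ for all $m$ and some $v>0$, then for every
$\varepsilon\in(0,1]$,
\[
 \E\|s-\tilde s\|^2\le(1+\varepsilon)\inf_{m\in\cM}\E\|s-\hat s_m\|^2
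 +C''\,\frac{1+\log(1/\varepsilon)}{T},
\]
where $C''$ depends only on $\Gamma$, $R$, $\|s\|_\infty$ and $v$.
\end{itemize}
\end{cllry}

\begin{remk}\rm
The condition in (c) follows from the two conditions under which
(\ref{FHoracle}) is proved in \cite{FH04}, namely
$\beta\equiv\inf_mV_m/D_m>0$ and $\phi\equiv\inf_mD_m/d_m>0$. There, the
leading constant $2+\varepsilon$ comes with a remainder of order
$1/(\varepsilon T)$. Note also that $\tilde s$ does not depend on
$\varepsilon$.
\end{remk}

\begin{remk}\rm
Theorem \ref{Main} covers much larger collections as well. For example, cut
$D$ into $K$ consecutive cells of finite measure, and consider all the
histograms obtained by merging adjacent cells. One can take
$x_m=\log\binom{K-1}{d_m-1}+\log(2d_m^2)$, however large $K$ is compared with
$T$.
\end{remk}

\section{On the optimality of the remainder}\label{SecLower}

In this section $\eta$ is Lebesgue measure and $X$ is the compound Poisson
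process with L\'evy density $s$ on $D$. An estimator $\check s$ is any
measurable function of the path of $X$ on $[0,T]$ with values in $L^2$. The
proofs are in Section \ref{SecProofLower}.

The first result is a converse to Theorem \ref{Main}. It says that a condition
of the type (\ref{Kraft}) is necessary, even for models of dimension two and a
known bound on $s$.

\begin{thrm}\label{Converse}
Let $A_1,\dots,A_K$, $K\ge2$, be the regular partition of $D=[1,2)$, and let
$\cS_m$ be the span of $\one_D$ and $\one_{A_m}$. Let $M>0$ and
$y_1,\dots,y_K\ge0$ satisfy $TM\ge32K(2+\max_my_m)$. If an estimator satisfies
\[
 \E_s\|s-\check s\|^2\le\min_{m\le K}\Bigl\{\cR_m(s)+\frac{My_m}{T}\Bigr\}
 \quad\text{whenever } M/2\le s\le M,
\]
then $\sum_{m}e^{-16(y_m+2)}\le4$.
\end{thrm}

Thus, if the remainders $My_m/T$ are achievable at all, the weights
$x_m=16(y_m+2)+\log4$ satisfy (\ref{Kraft}). Theorem \ref{Main} then delivers
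remainders at most a numerical constant times $M(1+y_m)/T$.

One could still hope that (\ref{FHoracle}) holds with $\tilde C=1$ in the
restricted setting of \cite{FH04}. This is false for every estimator. Let
$D=[1,3)$. For $n\ge5$ and $1\le i\le n$, let $A_{n,i}$ be the $i$-th cell of
the regular partition of $[2,3)$ into $n$ cells. Let $\cS_{(n,i)}$ be spanned
by $\one_{[2,3)}$, $\one_{A_{n,i}}$ and the indicators of the $n$ regular
cells of $[1,2)$. Then $d_{(n,i)}=n+2$ and $D_{(n,i)}=n$. The collection is
polynomial with $\Gamma=R=1$, and $\beta\ge1$, $\phi\ge5/7$ throughout the
class $\Theta=\{s:1\le s\le2\}$.

\begin{thrm}\label{NoConstant}
For this collection, every $n\ge5$ and every $\varepsilon\ge0$,
\begin{multline*}
 \liminf_{T\to\infty}\ T\inf_{\check s}\sup_{s\in\Theta}
 \Bigl\{\E_s\|s-\check s\|^2-(1+\varepsilon)\min_{i\le n}\cR_{(n,i)}(s)\Bigr\}\\
 \ge\frac18\log\frac n4-4-\varepsilon(n+4).
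\end{multline*}
\end{thrm}

Taking $\varepsilon=0$ and $n$ large rules out (\ref{FHoracle}) with
$\tilde C=1$, and shows that the term $\log d_m$ in Corollary \ref{Poly}(a) has
the right order. Taking $0<\varepsilon\le1/5$ and
$n=\lceil1/\varepsilon\rceil$ gives the lower bound
$\frac18\log\frac1{4\varepsilon}-6$. Hence the term $\log(1/\varepsilon)$ in
Corollary \ref{Poly}(c) has the right order too.

\section{Estimation from discrete time data}\label{SecDiscrete}

Suppose now that only the $n$ increments of $X$ over consecutive intervals of
length $\Delta=T/n$ are observed. Let $N^n$ be the point process of those
increments that fall in $D$. Using $N^n$ in place of $N$ produces the
approximated projection estimators $\hat s_m^n$ of \cite{FH04}, and an
aggregate $\tilde s^n$. The oracle inequality keeps its leading constant,
whatever the sampling rate (see Section \ref{SecProofAdd}).

\begin{thrm}\label{Discrete}
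Assume that $p\equiv\PP(X(\Delta)\in D)<1$, and that on $D$ the law of
$X(\Delta)$ has an $\eta$-density $\Delta s_\Delta$ with $s_\Delta\in L^2$.
Then, for any collection and weights as in Theorem \ref{Main},
\begin{multline*}
 \E\|s_\Delta-\tilde s^n\|^2\le\inf_{m\in\cM,\ M>0}
 \Bigl\{\E\|s_\Delta-\hat s^n_m\|^2\\
 +\frac{C_0+2}{1-p}\Bigl(\frac{M(1+x_m)}{T}
 +\|(s_\Delta-M)_+\|^2\Bigr)\Bigr\}.
\end{multline*}
\end{thrm}

By the triangle inequality, $(\E\|s-\tilde s^n\|^2)^{1/2}$ is at most
$\|s-s_\Delta\|$ plus the square root of this bound. The discretization error
$\|s-s_\Delta\|$ involves neither the models nor the estimator. Its size is a
question on the small-time behavior of $X$, for which we refer to
\cite{FL09,UK,DM}.

\section{Concluding remarks}

\begin{itemize}
\item The proof of Theorem \ref{Main} uses only that $N$ is a Poisson process
with mean measure $Ts\,d\eta$. It applies without change to multivariate
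L\'evy processes and to Poisson intensities on $\R^d$.
\item We have not tried to optimize $C_0$, and the construction is of a
theoretical nature. A practical procedure with the same guarantee would be of
interest.
\item The remainder is optimal over all collections, and over polynomial ones.
It may be smaller for a particular collection. In Gaussian regression, nested
models can be aggregated at a cost that does not grow with the dimension
\cite{BY}. We do not know whether the same holds here.
\end{itemize}

\section{Main Proofs}\label{SecProofs}

\subsection{Proof of the risk bound}\label{SecProofRisk}

Throughout this subsection $T=1$. We fix $a=(m,r)\in\cA$, the candidate to
which $\tilde s$ will be compared, and put
\[
 Q=\|(s-r/3)_+\|^2 .
\]
The processes $N'$ and $N''$ are independent and Poisson, with intensities
$2s/3$ and $s/3$. Recall that a Poisson process with mean measure $\mu$
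satisfies
\begin{equation}\label{ExpFormula}
 \E\prod_x z(x)=\exp\int(z-1)\,d\mu
\end{equation}
for every bounded complex function $z$ with $\int|z-1|\,d\mu<\infty$, the
product being over its points. Since
$\ip{k_a(x)}{u}=\one_{\{\ell_m(x)\le r\}}(P_mu)(x)$, we also have
\begin{equation}\label{Rows}
 \|k_a(x)\|^2\le r,\qquad\int\ip{k_a(x)}{u}^2\,\eta(dx)\le\|u\|^2
 \quad(u\in L^2).
\end{equation}

The first lemma shows that the candidates lose nothing against the projection
estimators. There is even a gain, which will pay for the term $\cE_a$ in the
penalty.

\begin{lmma}\label{Risk}
$\E\|f_a-s\|^2+\frac13\E\,\cE_a\le\cR_m(s)+4Q$.
\end{lmma}

\bpf{Proof}
We first check that every square integrable function $g=g(N')$ satisfies
\begin{equation}\label{Var}
 \Var(\E^*g)\le\tfrac23\Var g .
\end{equation}
This is Hoeffding's variance bound for $U$-statistics \cite{Hoe}. Write
$N=N_1+N_2+N_3$, with independent Poisson summands of intensity $s/3$, and put
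$g_{ij}=g(N_i+N_j)$. By exchangeability, $\E^*g$ is the conditional
expectation, given $N$, of $(g_{12}+g_{13}+g_{23})/3$. Two distinct $g_{ij}$
have covariance $c=\Var\E[g_{12}\mid N_1]$. Also $2c\le\Var g$, because
$\E[g_{12}\mid N_1]$ and $\E[g_{12}\mid N_2]$ are independent. Hence
$\Var(\E^*g)\le(3\Var g+6c)/9\le\frac23\Var g$.

Now fix $y\in D$. Write $U$, $g$, $f$, $t$ for the values at $y$ of $U_a$,
$g_a$, $f_a$, $s$, and let $\delta=U-g$ and $q=(t-r/3)_+$. By (\ref{Var}),
\[
 \E(f-t)^2\le\tfrac13(\E g-t)^2+\tfrac23\E(g-t)^2 .
\]
If $\delta\ne0$, then $g=r\operatorname{sign}\delta$. Thus
$\delta(g-t)\ge|\delta|(r-t)\ge|\delta|(2r/3-q)$. Moreover
$|\E g-t|\le r+t\le4r/3+q$. It follows that
\begin{align*}
 \E(U-t)^2&\ge\E(g-t)^2+2(2r/3-q)\E|\delta|+\E\delta^2,\\
 (\E U-t)^2&\ge(\E g-t)^2-2(4r/3+q)\E|\delta| .
\end{align*}
When these are added with weights $2/3$ and $1/3$, the terms in $r$ cancel.
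Since $2q|\delta|\le\delta^2/3+3q^2$, we get
\[
 \E(f-t)^2+\tfrac13\E\delta^2\le(\E U-t)^2+\tfrac23\Var U+3q^2 .
\]

Next, integrate in $y$. With $B=\{\ell_m>r\}$, we have
\begin{equation}\label{Moments}
 \E U_a=P_m(s\one_{B^c}),\qquad
 \tfrac23\E\|U_a-\E U_a\|^2\le\int_{B^c}\ell_ms\,d\eta ,
\end{equation}
the second relation being in fact an equality. Therefore
\begin{align*}
 \E\|f_a-s\|^2+\tfrac13\E\,\cE_a
 &\le\|s-P_ms\|^2+\|s\one_B\|^2+\int_{B^c}\ell_ms\,d\eta+3Q\\
 &\le\cR_m(s)+\int_B(s^2-rs)\,d\eta+3Q .
\end{align*}
The lemma follows because $s^2-rs\le(s-r/3)_+^2$.
\epf

The next lemma is deterministic. For $b\in\cA$, put
\[
 Z_b=L_{ba}-\ip{f_b-f_a}{s}-\tfrac14\|f_b-f_a\|^2 .
\]

\begin{lmma}\label{Game}
The solutions of (\ref{Equil}) form a nonempty compact convex set. If
$a\in\cF$, every solution satisfies
\[
 \|f_\theta-s\|^2\le\|f_a-s\|^2+2\max_{b\in\cF}Z_b .
\]
\end{lmma}

\bpf{Proof}
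Let $\Phi(\theta,\theta')$ be the average of the left-hand side of
(\ref{Equil}) when the index $a$ is drawn from a probability vector $\theta'$.
This function is continuous and linear in $\theta'$. It is convex in $\theta$,
because $-v_\theta=\|f_\theta\|^2-\sum_b\theta_b\|f_b\|^2$. As $L$ is
antisymmetric, $\Phi(\theta,\theta)=0$. The minimax theorem gives
\[
 \min_\theta\max_{\theta'}\Phi(\theta,\theta')
 =\max_{\theta'}\min_\theta\Phi(\theta,\theta')\le0,
\]
which proves the first claim. For a solution $\theta$,
\begin{align*}
 \|f_\theta-s\|^2-\|f_a-s\|^2
 &=\sum_b\theta_b\bigl(\|f_b\|^2-\|f_a\|^2-2\ip{f_b-f_a}{s}\bigr)-v_\theta\\
 &\le2\sum_b\theta_b\bigl(L_{ba}-\ip{f_b-f_a}{s}\bigr)
 -\tfrac12\bigl(\|f_\theta-f_a\|^2+v_\theta\bigr).
\end{align*}
Since $\|f_\theta-f_a\|^2+v_\theta=\sum_b\theta_b\|f_b-f_a\|^2$, the last
expression equals $2\sum_b\theta_bZ_b$.
\epf

It remains to bound $\sup_bZ_b$. We begin with the competitors that precede
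$a$. Their levels may be far below the size of $s$, and this is the reason for
using $\chi_r$ in (\ref{Comp}).

\begin{lmma}\label{Lower}
There is a function $\Psi_1\ge0$ of $N$, with $\E\Psi_1\le9r/\gamma$, such that
$Z_b\le\pen(a)+\Psi_1$ for all $b\prec a$.
\end{lmma}

\bpf{Proof}
Let $\varrho$ be a level, and let $u\in L^2$ be a function determined by $N'$
with $|u|\le2\varrho$. By (\ref{ExpFormula}), the variable
\[
 \Lambda_\varrho(u)=\int\log\Bigl(1+\frac{\gamma u}{\varrho}\Bigr)dN''
 -\frac{\gamma}{3\varrho}\ip us
\]
satisfies $\E e^{\Lambda_\varrho(u)}=1$. Hence
$\E(\Lambda_\varrho(u)-x)_+\le e^{-x}$ for every $x$.

Let $b=(m',r')\prec a$, so that $r'\le r$. Cut $h=g_b-g_a$ into layers:
\[
 h=h^b+\sum_{r'\le\varrho<r}h_\varrho,\qquad h^b=g_b-\psi_{r'}(g_a),\qquad
 h_\varrho=\psi_\varrho(g_a)-\psi_{2\varrho}(g_a),
\]
where $\varrho$ runs over levels. We have $|h^b|\le2r'$ and
$|h_\varrho|\le\varrho$, and $h_\varrho$ does not depend on $b$. At each point
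all the layers have the same sign. Indeed, they are all nonpositive where
$g_a>r'$, all nonnegative where $g_a<-r'$, and only $h^b$ can be nonzero
elsewhere. Consequently
\[
 \frac{\gamma(h^b)^2}{r'}+\sum_{r'\le\varrho<r}\frac{\gamma h_\varrho^2}{\varrho}
 \le\gamma\min\Bigl(\frac{h^2}{r'},2|h|\Bigr)=\omega_{r'}(h).
\]
Applying the inequality $z-z^2\le\log(1+z)$, valid for $|z|\le1/2$, to each
layer gives
\[
 3\int\chi_{r'}(h)\,dN''-\ip hs\le\frac3\gamma\Bigl(r'\Lambda_{r'}(h^b)
 +\sum_{r'\le\varrho<r}\varrho\,\Lambda_\varrho(h_\varrho)\Bigr).
\]
After $\E^*$ is applied, the left-hand side becomes
$I_{ba}-\ip{f_b-f_a}{s}$. Since $\pen(b)\ge3r'x_{m'}/\gamma$, the claimed
inequality holds with
\[
 \Psi_1=\frac3\gamma\,\E^*\Bigl[\sum_{b=(m',r')\prec a}
 r'\bigl(\Lambda_{r'}(h^b)-x_{m'}\bigr)_+
 +\sum_{\varrho<r}\varrho\bigl(\Lambda_\varrho(h_\varrho)\bigr)_+\Bigr].
\]
By (\ref{Kraft}), and because the levels are dyadic,
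$\E\Psi_1\le3(2r+r)/\gamma$.
\epf

For the competitors that follow $a$, we need to know that a Poisson sum of
vectors is rarely much shorter than it would be if its terms were orthogonal.

\begin{lmma}\label{Tail}
Let $k$ be a measurable map from $D$ to a finite-dimensional Euclidean space.
Assume that $\|k\|^2\le4\varrho$ and that
$\int\ip{k(x)}{u}^2\eta(dx)\le4\|u\|^2$ for all $u$. Put $Y=\int k\,dN$ and
$W=\int\|k\|^2dN$. If $\lambda,\tau>0$ satisfy
$8\lambda\tau e^{4\lambda\varrho}\le1$, then
\[
 \E\exp\Bigl\{\lambda\Bigl(\frac W2-\|Y\|^2\Bigr)\Bigr\}
 \le\exp\Bigl\{(e^{2\lambda\varrho}-1)\int_{\{s>\tau\}}s\,d\eta\Bigr\}.
\]
\end{lmma}

\bpf{Proof}
The function $\|k\|$ is bounded and belongs to $L^2$, so $\|k\|s$ and
$\|k\|^2s$ are integrable. Let $G$ be a standard Gaussian vector independent of
$N$, and set
\[
 w=e^{\lambda\|k\|^2/2}\le\bar w\equiv e^{2\lambda\varrho},\qquad
 \alpha=\sqrt{2\lambda}\,\ip Gk,\qquad s^\flat=s\one_{\{s\le\tau\}} .
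\]
We have $e^{-\lambda\|Y\|^2}=\E_G\,e^{i\sqrt{2\lambda}\ip GY}$. Use Fubini's
theorem and (\ref{ExpFormula}) with $z=we^{i\alpha}$, and take moduli. The
expectation to be bounded is then at most
\begin{equation}\label{Fourier}
 \E_G\exp\int(w\cos\alpha-1)s\,d\eta
 \le\exp\Bigl\{\int(w-1)s\,d\eta\Bigr\}\,\E e^{-F(G)},
\end{equation}
where $F(G)=\int w(1-\cos\alpha)s^\flat d\eta\ge0$.

The function $F$ is continuously differentiable. For a unit vector $u$, the
Cauchy--Schwarz inequality and $\sin^2\alpha\le2(1-\cos\alpha)$ give
\[
 \ip{\nabla F}{u}^2
 \le2\lambda\int w\sin^2\!\alpha\;s^\flat d\eta\int w\ip ku^2s^\flat d\eta
 \le2\kappa F,\qquad\kappa\equiv8\lambda\tau\bar w .
\]
We now follow Herbst's argument. The Gaussian logarithmic Sobolev inequality
$\operatorname{Ent}(f^2)\le2\E\|\nabla f\|^2$ (see \cite[Chapter 5]{BLM}),
applied to $f=e^{-tF/2}$, shows that $\Lambda(t)=\log\E e^{-tF}$ satisfies
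\[
 t\Lambda'(t)-\Lambda(t)\le-\kappa t^2\Lambda'(t),\qquad t>0.
\]
In other words, $(\kappa+1/t)\Lambda(t)$ is nonincreasing. Its limit at $0$ is
$-\E F$, and so $\Lambda(1)\le-\E F/(1+\kappa)$.

Finally, $\E\cos\alpha=w^{-2}$, while $\kappa\le1/\bar w\le1/w$ by assumption.
Hence
\[
 \frac{\E F}{1+\kappa}\ge\int\frac{w(1-w^{-2})}{1+w^{-1}}\,s^\flat d\eta
 =\int(w-1)s^\flat d\eta .
\]
So (\ref{Fourier}) is at most $\exp\int_{\{s>\tau\}}(w-1)s\,d\eta$, which
proves the lemma.
\epf

\begin{lmma}\label{Higher}
There is a function $\Psi_2\ge0$ of $N$, with $\E\Psi_2\le16(r+Q)/\gamma$, such
that $Z_b\le\pen(a)+\frac1{12}\cE_a+8Q+\Psi_2$ for all $b\succ a$.
\end{lmma}

\bpf{Proof}
Let $b=(m',r')\succ a$, so that $r'\ge r$, and put $h=g_a-g_b$. By definition,
\begin{equation}\label{Zb}
 Z_b=\ip{f_a-f_b}{s}-I_{ab}-\tfrac14\|f_a-f_b\|^2+\pen(a)-\pen(b).
\end{equation}

\smallskip\noindent\textit{Step 1: the parameters.} Set
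\[
 \zeta=\max\Bigl(1,\frac{r'}{r+Q}\Bigr),\qquad
 \tau=\frac{r'}{\sqrt\zeta},\qquad
 \lambda=\frac{\gamma(1+\log\zeta)}{r'},
\]
and $J=\lambda^{-1}(e^{3\lambda r'}-1)\int_{\{s>\tau\}}s\,d\eta$. The factor
$1+\log\zeta$ is what will make the sum over the levels converge. With
$t=1+\log\zeta$,
\begin{equation}\label{Param}
 \lambda\tau e^{4\lambda r'}=\gamma\sqrt e\;t\,e^{-(1/2-4\gamma)t}\le2\gamma .
\end{equation}
Also $\tau\ge r$, so $s\le\frac32(s-r/3)$ on $\{s>\tau\}$, and
$\int_{\{s>\tau\}}s\,d\eta\le9Q/(4\tau)$. Therefore
\begin{equation}\label{Jbound}
 J\le3r'e^{3\lambda r'}\frac{9Q}{4\tau}
 =\frac{27}{4}e^{3\gamma}\zeta^{1/2+3\gamma}Q\le7\zeta Q\le7(Q+r').
\end{equation}

\smallskip\noindent\textit{Step 2: the held-out jumps.} Define
\[
 \Xi_b=\tfrac13\ip{\chi_r(h)}{s}-\int\chi_r(h)\,dN''-\gamma\|h\|^2-\tfrac13J .
\]
We have $|\chi_r(h)|\le\frac32|h|\le3r'$. Apply (\ref{ExpFormula}) to $N''$,
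given $N'$. Bound $e^z-1-z$ by $z^2e^{|z|}/2$ on $\{s\le\tau\}$ and by
$e^{|z|}-1$ on $\{s>\tau\}$. In view of (\ref{Param}),
\[
 \log\E\bigl[e^{\lambda\Xi_b}\mid N'\bigr]
 \le\tfrac38\lambda^2\tau e^{3\lambda r'}\|h\|^2-\lambda\gamma\|h\|^2\le0 .
\]
Thus $\E e^{\lambda\Xi_b}\le1$. Next, since $s\le r/3+(s-r/3)_+$,
\[
 \ip{\omega_r(h)}{s}\le\tfrac13\gamma\|h\|^2+2\gamma\|h\|\sqrt Q
 \le\tfrac43\gamma\|h\|^2+\gamma Q .
\]
Moreover,
$\ip hs-3\int\chi_r(h)\,dN''=\ip{\omega_r(h)}{s}+3\Xi_b+3\gamma\|h\|^2+J$.
Applying $\E^*$ yields
\begin{equation}\label{Step2}
 \ip{f_a-f_b}{s}-I_{ab}\le5\gamma\,\E^*\|h\|^2+\gamma Q+J+3\E^*\Xi_b .
\end{equation}

\smallskip\noindent\textit{Step 3: comparing $\E^*\|h\|^2$ with
$\|f_a-f_b\|^2$.} By (\ref{Rows}) and (\ref{Param}), Lemma \ref{Tail} applies
to $k=k_a-k_b$, with values in $\cS_m+\cS_{m'}$, and to $\varrho=r'$. Thus
$\Xi_b'\equiv W/2-\|Y\|^2-J$ satisfies $\E e^{\lambda\Xi'_b}\le1$. Given $N$,
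the vector $U_a-U_b$ is a sum of independent terms, with total mean $Y$, and
\[
 \E^*\|U_a-U_b\|^2=\|Y\|^2+\tfrac94\cdot\tfrac29W=2\|Y\|^2+\Xi_b'+J .
\]
Since $Y=f_a-f_b+\E^*(U_a-g_a)-\E^*(U_b-g_b)$, we have
$\|Y\|^2\le3(\|f_a-f_b\|^2+\cE_a+\cE_b)$. Similarly,
$\E^*\|h\|^2\le3(\E^*\|U_a-U_b\|^2+\cE_a+\cE_b)$. Altogether,
\begin{equation}\label{Step3}
 \E^*\|h\|^2\le18\|f_a-f_b\|^2+21(\cE_a+\cE_b)+3\Xi_b'+3J .
\end{equation}

\smallskip\noindent\textit{Step 4: summation.} We have $90\gamma\le1/4$ and
$105\gamma=1/12$. By (\ref{Jbound}), $\gamma Q+(1+15\gamma)J\le8(Q+r')$. Put
$z_b=r'(x_{m'}+2)/\gamma$, so that $\pen(b)\ge\cE_b/12+4z_b+8r'$. Inserting
(\ref{Step2}) and (\ref{Step3}) in (\ref{Zb}) gives
\[
 Z_b\le\pen(a)+\tfrac1{12}\cE_a+8Q+3\E^*\Xi_b+15\gamma\,\Xi_b'-4z_b .
\]
As $15\gamma\le1$, the claimed inequality holds with
\[
 \Psi_2=\sum_{b\succ a}\bigl[3\E^*(\Xi_b-z_b)_++(\Xi_b'-z_b)_+\bigr].
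\]
Each of $(\Xi_b-z_b)_+$ and $(\Xi'_b-z_b)_+$ has expectation at most
\[
 \lambda^{-1}e^{-\lambda z_b}\le\gamma^{-1}r'\zeta^{-2}e^{-x_{m'}} .
\]
The sum of $r'\zeta^{-2}$ over the levels $r'\le r+Q$ is at most $2(r+Q)$, and
so is the sum over the levels $r'>r+Q$. Together with (\ref{Kraft}), this gives
$\E\Psi_2\le16(r+Q)/\gamma$.
\epf

\bpf{Proof of Theorem \ref{Main}}
Note that $Z_a=0$. By Lemmas \ref{Game}, \ref{Lower} and \ref{Higher}, whenever
$a\in\cF_j$, the function $f=\tilde s_{\cF_j}$ satisfies
\begin{equation}\label{Path}
 \|f-s\|^2\le\|f_a-s\|^2+\tfrac13\cE_a+\frac{8r(x_m+3)}{\gamma}+16Q
 +2(\Psi_1+\Psi_2).
\end{equation}
The right-hand side is almost surely finite and does not depend on $j$. So
(\ref{Path}) defines a closed ball, which contains $u_j$ for all large $j$. For
$i\ge j$, the point $u_i$ lies in the convex set on which $u_j$ minimizes the
norm. Hence $\|u_i-u_j\|^2\le\|u_i\|^2-\|u_j\|^2$. The norms $\|u_j\|$ are
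therefore nondecreasing and bounded, and $(u_j)$ is a Cauchy sequence. Its
limit $\tilde s$ satisfies (\ref{Path}) as well.

Taking expectations and using Lemma \ref{Risk}, we obtain
\[
 \E\|s-\tilde s\|^2\le\cR_m(s)+\frac{r(8x_m+74)}{\gamma}
 +\Bigl(20+\frac{32}{\gamma}\Bigr)Q .
\]
Given $M>0$, choose the level $r$ with $3M\le r<6M$. Then
$Q\le\|(s-M)_+\|^2$, and $6\cdot74/\gamma<C_0$. This is (\ref{MainIneq}) for
$T=1$. The general case follows on replacing $\eta$ by $T\eta$.
\epf

\subsection{Proof of the lower bounds}\label{SecProofLower}

Let $s_0,s_1$ be bounded, and bounded away from zero, on $D$. By
(\ref{ExpFormula}), the likelihood ratio $d\PP_{s_1}/d\PP_{s_0}$ has second
moment $\exp\{T\int(s_1-s_0)^2/s_0\}$ under $\PP_{s_0}$. Hence, for every event
$E$,
\begin{equation}\label{Change}
 \PP_{s_1}(E)^2\le\PP_{s_0}(E)\exp\Bigl\{T\int_D\frac{(s_1-s_0)^2}{s_0}\,dx
 \Bigr\}.
\end{equation}

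\bpf{Proof of Theorem \ref{Converse}}
Let $s_0=M/2$ and $s_m=s_0+\alpha_m\sqrt K\,\one_{A_m}$, where
$\alpha_m^2=8(y_m+2)M/T$. The assumption on $TM$ ensures that $s_m\le M$. Since
$s_m\in\cS_m$, we have $\cR_m(s_m)\le2M/T$. The risk of $\check s$ at $s_m$ is
thus at most $\alpha_m^2/8$. By Markov's inequality, the event
$E_m=\{\|\check s-s_m\|<\alpha_m/2\}$ satisfies $\PP_{s_m}(E_m)\ge1/2$. Then
(\ref{Change}) gives
\[
 \PP_{s_0}(E_m)\ge\tfrac14e^{-16(y_m+2)} .
\]
The events $E_m$ are disjoint, because
$\|s_m-s_{m'}\|^2=\alpha_m^2+\alpha_{m'}^2$ for $m\ne m'$. Summing over $m$
completes the proof.
\epf

\bpf{Proof of Theorem \ref{NoConstant}}
Fix a smooth probability density supported in $[1,1+1/n]$, with finite Fisher
information $\mathcal I$. Draw $s$ at random as follows. Its values
$t_1,\dots,t_n$ on the $n$ cells of $[1,2)$ are independent with this density.
On $[2,3)$ it equals $1+\alpha\sqrt n\,\one_{A_{n,i}}$, where $i$ is uniform on
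$\{1,\dots,n\}$ and independent of the $t_j$, and where
$\alpha^2=\log(n/4)/T$. For large $T$, we have $s\in\Theta\cap\cS_{(n,i)}$ and
\begin{equation}\label{OracleRisk}
 T\,\cR_{(n,i)}(s)=\sum_{j=1}^nt_j+(1+\alpha\sqrt n)+1\le n+4 .
\end{equation}

We now bound the Bayes risk from below. The van Trees inequality \cite{GL}
states that the Bayes quadratic risk for a real parameter is at least the
reciprocal of the sum of the mean Fisher information and the information of the
prior. The Fisher information for $t_j$ is $T/(nt_j)\le T/n$. Apply the
inequality to the average of $\check s$ on the $j$-th cell, conditionally on
the other parameters. That cell then contributes at least
$n^{-1}(T/n+\mathcal I)^{-1}$ to the Bayes risk. So the interval $[1,2)$
contributes at least $n/(T+n\mathcal I)$.

For the interval $[2,3)$, condition on $t_1,\dots,t_n$. Let $s_1,\dots,s_n$ be
the possible densities, and let $s_0$ agree with them on $[1,2)$ and equal $1$
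on $[2,3)$. The events
$E_i=\{\|(\check s-s_i)\one_{[2,3)}\|<\alpha/2\}$ are disjoint. By
(\ref{Change}),
\[
 \Bigl(\frac1n\sum_{i=1}^n\PP_{s_i}(E_i)\Bigr)^2
 \le\frac1n\sum_{i=1}^n\PP_{s_i}(E_i)^2\le\frac{e^{T\alpha^2}}{n}=\frac14 .
\]
This interval therefore contributes at least $\alpha^2/8$. Thus $T$ times the
Bayes risk is at least $nT/(T+n\mathcal I)+\frac18\log(n/4)$. Subtract
$(1+\varepsilon)$ times the bound (\ref{OracleRisk}) and let $T\to\infty$.
\epf

\subsection{Some additional proofs}\label{SecProofAdd}

\bpf{Proof of Corollary \ref{Poly}}
We have $\sum_me^{-x_m}\le\frac12\sum_nn^{-2}\le1$, so (a) follows from
(\ref{intro}). Put $B=C'\|s\|_\infty$. For every $c_0>0$,
\[
 B\log d_m\le c_0d_m+B\log(B/c_0),
\]
and (a) gives
\begin{equation}\label{c0}
 \E\|s-\tilde s\|^2\le\inf_{m\in\cM}\Bigl\{\|s-P_ms\|^2
 +\frac{V_m+c_0d_m}{T}\Bigr\}+\frac{B(1+\log(B/c_0))}{T}.
\end{equation}
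The choice $c_0=\varepsilon v$ proves (c).

For (b), recall that the three types of penalties in \cite{FH04} involve
constants $c>1$ and $c',c''>0$. In these three cases $T\,\E[\pen(m)]$ is
respectively at least
\[
 cD_m\!\int s\,d\eta+c'd_m,\qquad cV_m,\qquad cV_m+c'D_m+c''d_m,
\]
and in the second case it is assumed that $\beta\phi>0$. Now
$V_m\le D_m\int s\,d\eta$ and $V_m\ge\beta\phi\,d_m$. Hence
$T\,\E[\pen(m)]\ge V_m+c_0d_m$, with $c_0=c'$, $c_0=(c-1)\beta\phi$ and
$c_0=c''$ respectively. Then (\ref{c0}) proves (b).
\epf

\bpf{Proof of Theorem \ref{Discrete}}
Let $N$ be a Poisson process with mean measure $Ts_\Delta\,d\eta$. Given their
numbers of points, $N^n$ and $N$ have the same law. These numbers are binomial
$(n,p)$ and Poisson $(np)$. The ratio of their probabilities at any $j\le n$ is
at most $1/(1-p)$. This bound is known (see \cite{DW}), and is easily checked.
The logarithm of the ratio is
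\[
 \sum_{i=0}^{j-1}\log\frac{1-i/n}{1-p}+n\log(1-p)+np .
\]
The summands decrease in $i$ and are negative for $i>np$. So their sum is at
most
\[
 -\log(1-p)+n\int_0^p\log\frac{1-u}{1-p}\,du=-(n+1)\log(1-p)-np .
\]
Thus the law of $N^n$ is at most $(1-p)^{-1}$ times the law of $N$.

Rescale $\eta$ as before, and use the notation of Section \ref{SecProofRisk}
with $s_\Delta$ in place of $s$. It follows that (\ref{Path}) holds almost
surely for $f=\tilde s^n$. The bounds on $\E\Psi_1$ and $\E\Psi_2$ remain valid
after multiplication by $(1-p)^{-1}$.

We claim that Lemma \ref{Risk} holds for $N^n$ with no change. Its proof used
the law of $N$ only through (\ref{Var}) and (\ref{Moments}). The relations
(\ref{Moments}) hold because $U_a$ is now a sum of $n$ i.i.d.\ terms. For
(\ref{Var}), let $\xi_1,\dots,\xi_n$ be the increments. Let $\xi_i'$ be equal
to $\xi_i$ with probability $2/3$, and to an extra symbol otherwise,
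independently. For every square integrable $u$,
\[
 \Var\E[u(\xi_1')\mid\xi_1]=\tfrac49\Var u(\xi_1)\le\tfrac23\Var u(\xi_1').
\]
So this conditional expectation fixes the constants, and maps centered
functions to centered functions with norm at most $\sqrt{2/3}$. Its $n$-th
tensor power has the same properties, as one sees on each term of the Hoeffding
decomposition. This is (\ref{Var}).

Returning to the original scale, we obtain the bound (\ref{MainIneq}) for
$s_\Delta$, with $\cR_m(s_\Delta)$ as its first term and with $C_0/(1-p)$ in
place of $C_0$. Finally,
\[
 \cR_m(s_\Delta)=\E\|s_\Delta-\hat s_m^n\|^2+\frac{\|P_ms_\Delta\|^2}{n},
\]
and, since $\int s_\Delta\,d\eta=p/\Delta$,
\[
 \frac{\|s_\Delta\|^2}{n}\le\frac2n\Bigl(\frac{Mp}{\Delta}
 +\|(s_\Delta-M)_+\|^2\Bigr)\le\frac{2M}{T}+2\|(s_\Delta-M)_+\|^2 .
\]
The theorem follows.
\epf

\end{document}
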